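# Dimension and local times of multifractional moving average processes with arbitrary random Hurst exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fractal geometry of Itô multifractional Brownian motion is studied, where the Hurst exponent $H$ may depend on the driving noise. For every predictable $H$ with values in a compact subset of $(0,1)$, the graph over each interval has Hausdorff dimension $2-\operatorname{ess\,inf}H$. No continuity is needed. Local times exist for every bounded, nonvanishing, predictable volatility if the modulus of continuity of $H$ satisfies $\int_0^1\omega(r)^2\log(1/r)\,dr/r<\infty$. This condition is sharp: beyond it, a self-exciting process may spend almost all its time in a fixed Lebesgue null set. The results extend to $\mathbb R^d$-valued processes and to general moving average kernels.

## 1 Introduction

A Hölder exponent measures the size of the oscillations of a path, but says little about how the path fills space. The latter is described by the Hausdorff dimension of the graph and by the occupation measure, whose Lebesgue density, if it exists, is the local time. Hölder continuity gives upper bounds on dimensions. Lower bounds and local times require estimates for the probability that an increment is very small [9, 13]. For Gaussian processes, a lower bound on the variance suffices. For instance, fractional Brownian motion (fBm) with Hurst parameter $H$ has local times, and its graph has dimension $2-H$. For multifractional Brownian motion (mBm) with a sufficiently smooth deterministic Hurst function, the dimension is $2-\min H$ [16]. If the Hurst function is rough, the geometry of its own graph enters the answer [3].

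We consider the process
$$
K^H_t=\int_{-\infty}^t\sigma_s\Big[(t-s)_+^{H_s-\frac12}-(-s)_+^{H_s-\frac12}\Big]\,dW_s, \tag{1}
$$
proposed by Ayache, Esser and Hamonier [2] and named Itô-mBm by Loboda, Mies and Steland [14]. Here $H$ and $\sigma$ may depend on the past of $W$. According to [14], the Hölder regularity of $K^H$ is governed by the values of $H$ and hardly at all by its smoothness. In particular, if $\sigma$ is continuous and $H$ has a modulus of continuity with $\omega(r)\log r\to0$, then the tangent process at $t$ is an fBm with parameter $H_t$. Under regularity assumptions on $H$, Ayache and Bouly [1] bound the oscillations from below at all times simultaneously.

We ask whether $K^H$ also has the geometry of fBm. The process is not Gaussian, even conditionally on $H$ and $\sigma$, because these coefficients can steer it towards prescribed values. The usual remedy is to freeze the coefficients shortly before time $t$ [7]. The closest result known to us is due to Friesen [8], who obtains local times in this way for Volterra Itô processes with deterministic kernel and a volatility that is Hölder continuous in $L^p$. In (1), freezing $H$ over a time span $r$ causes a relative error of order $\omega(r)\log(1/r)$, which need not be small. For kinetic equations with measurable, uniformly elliptic coefficients, bounds on the *expected* occupation measure were recently found [10, 15]. Our questions concern individual paths, and the effective volatility $\sigma_sr^{H_s-H_t}$ at scale $r$ is not uniformly elliptic.

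The answers for dimension and for local times turn out to differ. First, almost surely and for all intervals $I$,
$$
\dim_H\{(t,K^H_t):t\in I\}=2-\operatorname*{ess\,inf}_{t\in I}H_t, \tag{2}
$$
with no regularity assumption on $H$ or $\sigma$. Second, local times exist, still with no regularity assumption on $\sigma$, if
$$
\int_0^1\omega(r)^2\log(1/r)\,\frac{dr}{r}<\infty. \tag{3}
$$
Third, (3) cannot be weakened. For example, the modulus $(\log\frac1r)^{-1}(\log\log\frac1r)^{-q}$ guarantees local times if and only if $q>\frac12$. Hence the continuity condition which gives fBm as the tangent process does not give local times.

The proof of (2) shows that the quadratic variation behind $K^H_t$ can be forecast accurately at most scales, and that each such scale contributes a factor to the small ball probability. Deducing dimension from a majority of good scales is the idea behind the local entropy averages of Hochman and Shmerkin [12]. For local times, we adapt a Girsanov drift used by Eldan, Mikulincer and Zhai [4] and combine it with a Littlewood–Paley estimate. Square Dini conditions and lacunary counterexamples have classical counterparts for elliptic and parabolic measures [5, 6].

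Section 2 contains small ball estimates for continuous martingales. Section 3 states the results on multifractional processes, and Section 4 gives the proofs.

### Notation

We write $|\cdot|$ for the Euclidean norm, the operator norm and Lebesgue measure. Symmetric matrices are ordered as quadratic forms, and $V>0$ means that $V$ is positive definite. The centered Gaussian density with covariance $V$ is $\varphi_V$. The lower and upper density of $\mathcal K\subset\mathbb N$ are the lower and upper limit of $\#(\mathcal K\cap[1,n])/n$. Intervals have positive length. The constants $c,C$ may differ between occurrences.

## 2 Small ball estimates for continuous martingales

All filtrations satisfy the usual conditions. Let $(M_s)_{s\in[0,T]}$ be a continuous local martingale in $\mathbb R^d$, with an arbitrary $\mathcal F_0$-measurable initial value. Let $0\le T_0\le T_1\le\dots<T$ be deterministic times tending to $T$, and put
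$$
\mathcal G_k=\mathcal F_{T_k},\qquad w_k=\langle M\rangle_{T_{k+1}}-\langle M\rangle_{T_k}\in\mathbb R^{d\times d}.
$$
Our conditions concern only the realized sequence $(w_k)$.

For $\theta,\eta\in(0,1)$, regard $\hat w_k=\theta w_{k-1}$ as a forecast of $w_k$. We call $k\ge1$ a *$(\theta,\eta)$-regular index* if
$$
\hat w_k\ge\theta^{(1+\eta)k}\,\mathrm{Id}, \tag{R1}
$$
$$
(1-\theta)\hat w_k\le w_k\le(1+\theta)\hat w_k, \tag{R2}
$$
$$
w_{k+i}\le\theta^{(1-\eta)i}\hat w_k\qquad\text{for all }i\ge1. \tag{R3}
$$

**Theorem 2.1 (Small ball criterion).** *For each $\eta\in(0,\frac18)$ there is $\theta_0=\theta_0(d,\eta)>0$ such that the following holds for $\theta\le\theta_0$. Let $E$ be the event that the $(\theta,\eta)$-regular indices have lower density at least $1-\eta$. Up to a null set, $E$ is covered by countably many events $E'$, each satisfying*
$$
P\big(E',\ |M_T-x|\le\rho\big)\le C(E')\,\big(\rho^{1-7\eta}\theta^{-j/2}\big)^d \tag{4}
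$$
*for all $\rho>0$, all $j\ge0$ and all $\mathcal G_j$-measurable random vectors $x$.*

At the remaining indices, the forecast may be arbitrarily poor. The price is a small loss in the power of $\rho$. For local times we need the exact power, which is provided by the following auxiliary variant.

**Lemma 2.2.** *Let $\Theta\in(0,1)$ be a random variable and $u_k=\Theta^{-k}w_k$. Let $E$ be the event that $u_k$ has a positive definite limit and $\sum_k|u_{k+1}-u_k|^2<\infty$. Up to a null set, $E$ is covered by countably many events $E'$, each satisfying*
$$
\mathbb E\big[\Theta^{jd/2};\ E',\ |M_T-x|\le\rho\big]\le C(E')\,\rho^d \tag{5}
$$
*for all $\rho,j,x$ as in Theorem 2.1.*

## 3 Multifractional processes with predictable coefficients

Let $W$ be a $d'$-dimensional $(\mathcal F_t)$-Brownian motion. We study the $\mathbb R^d$-valued process
$$
X_t=X^0_t+\int_0^tg_s(t)\,dW_s,\qquad t\in[0,1]. \tag{6}
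$$

**Condition (A).** The $d\times d'$ matrix $g_s(t)$ is predictable in $s$ and continuously differentiable in $t>s$. There are constants $0<\underline H\le\overline H<1$ and $L,\kappa>0$, and predictable processes $H,\sigma$ with
$$
H_s\in[\underline H,\overline H],\qquad|\sigma_s|\le L,\qquad a_s:=\sigma_s\sigma_s^\top>0,
$$
such that for $0\le s<t\le1$,
$$
\big|g_s(t)-\sigma_s(t-s)^{H_s-\frac12}\big|\le L(t-s)^{H_s-\frac12+\kappa},\qquad|\partial_tg_s(t)|\le L(t-s)^{H_s-\frac32}.
$$
The process $X^0$ is $\mathcal F_0$-measurable and continuous. On compact subsets of $(0,1]$, it is Hölder continuous of every order below one.

These kernel bounds are taken from [14], but we drop the continuity of $H$ and $\sigma$. No uniform lower bound on $a_s$ is imposed. The Itô-mBm (1) and the multifractional Matérn process of [14] are covered if the bounds on $H$ and $\sigma$ hold on the whole line, with $X^0$ the integral over $(-\infty,0]$. We always take the continuous version of $X$, which exists by Lemma 4.2.

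For a Borel set $F$ of positive measure, let $\underline H_F=\operatorname{ess\,inf}_{t\in F}H_t$.

**Theorem 3.1 (Dimension).** *Let Condition (A) hold. Almost surely, for all intervals $I\subset[0,1]$,*
$$
\dim_HX(I)=\min\Big(d,\frac1{\underline H_I}\Big),\qquad
\dim_H\{(t,X_t):t\in I\}=\min\Big(\frac1{\underline H_I},\,1+d(1-\underline H_I)\Big).
$$
*The packing dimensions have the same values. If $H$ is continuous, then almost surely $\dim_HX(F)\ge\min(d,1/\underline H_F)$ for all Borel sets $F$ of positive measure.*

For $d=1$ this is (2). Thus no feedback of the path on its own Hurst exponent or volatility can lower the dimension.

To discuss local times, let $\omega(r)=\sup_{|t-s|\le r}|H_t-H_s|$. This modulus may be random.

**Condition (D).** Almost surely, $\omega$ satisfies (3).

**Theorem 3.2 (Local times).** *Let Conditions (A) and (D) hold, and put $S=\{t\in[0,1]:dH_t<1\}$. Almost surely, the occupation measure $B\mapsto|\{t\in S:X_t\in B\}|$ is absolutely continuous, and for almost every $t\in S$,*
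$$
\lim_{r\to0}\dim_H\{s:|s-t|\le r,\ X_s=X_t\}=1-dH_t. \tag{7}
$$

If $d=1$, then $S=[0,1]$. On an interval with $d\underline H_I>1$, the occupation measure is singular by Theorem 3.1. We do not treat the critical set $\{dH_t=1\}$.

Suppose for a moment that $d=1$, $\sigma=1$, and that $H$ in (1) is deterministic. The Gaussian increments then have variance at least $c|t-s|^{2\overline H}$, so local times exist for every measurable $H$ [9]. One might therefore expect Condition (D) to be superfluous. It is in fact optimal, already for the self-exciting processes
$$
X_t=\int_0^t(t-s)^{\Phi(X_s)-\frac12}\,dW_s,\qquad d=d'=1, \tag{8}
$$
which were introduced for Lipschitz $\Phi$ in [11].

**Theorem 3.3 (Sharpness).** *Let $h_0\in(0,1)$. Let $\omega_0:(0,1]\to[0,\infty)$ be nondecreasing, with $\omega_0(0+)=0$ and*
$$
\int_0^1\omega_0(r)^2\log(1/r)\,\frac{dr}r=\infty.
$$
*There are a continuous function $\Phi$, uniformly as close to $h_0$ as desired, and a Lebesgue null set $\mathcal N\subset\mathbb R$ with the following properties. Equation (8) has a weak solution, and every weak solution satisfies*
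$$
P(X_t\in\mathcal N)=1\qquad\text{for all }t\in(0,1].
$$
*Almost surely, the modulus of $H_t=\Phi(X_t)$ satisfies $\omega(r)\le\omega_0(r)+r^{h_0/4}$ for small $r$, and $\omega(r)\log r\to0$.*

By Fubini's theorem, the occupation measure of this process is almost surely carried by $\mathcal N$. By Theorem 3.1, it nevertheless vanishes on every set of dimension less than one.

The case of constant $H$ deserves a separate statement.

**Corollary 3.4.** *Let $X_t=\int_0^t(t-s)^{H-1/2}\sigma_s\,dW_s$, where $H\in(0,1)$ and $\sigma$ is bounded, predictable and of rank $d$. Almost surely, the range and graph of $X$ have the same Hausdorff dimensions as those of $d$-dimensional fBm. If $dH<1$, then $X$ has local times.*

This applies to all solutions of driftless stochastic Volterra equations with fractional kernel and a bounded, measurable diffusion coefficient of rank $d$. For $H=\frac12$ and $d\ge2$, it says that the martingale $\int\sigma\,dW$ has a range of dimension two, however irregular $\sigma$ is.

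## 4 Proofs

### Proofs of Section 2

The following law of large numbers will be used both on the probability space and on the time axis.

**Lemma 4.1.** *Let $(\mathcal G_k)$ be a filtration. Let $\xi_{k,i}$, $i\ge1$, be $\mathcal G_{k+i}$-measurable, with $\mathbb E\xi_{k,i}^2\le p_i$ and $\sum_i\sqrt{ip_i}<\infty$. For $\xi_k=\sum_i\xi_{k,i}$, almost surely,*
$$
\frac1n\sum_{k\le n}\big(\xi_k-\mathbb E[\xi_k|\mathcal G_k]\big)\to0.
$$

*Proof.* For fixed $i$, the variables $\xi_{k,i}-\mathbb E[\xi_{k,i}|\mathcal G_k]$ are orthogonal when their indices $k$ differ by at least $i$. Hence the $n$-th partial sum has $L^2$ norm at most $\sum_i\sqrt{2inp_i}=C\sqrt n$. Its maximal fluctuation between $n=m^2$ and $n=(m+1)^2$ has $L^2$ norm at most $Cm$. Chebyshev's inequality and the Borel–Cantelli lemma give the claim. ∎

We also use the heat equation in the following form. Let $F(V,m)$ be $\varphi_V(y-m)$, or its integral against a bounded function of $y$. If $m$ is a continuous semimartingale and $dV=-d\langle m\rangle$, then Itô's formula gives, as long as $V>0$,
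$$
dF(V_s,m_s)=\nabla_mF(V_s,m_s)^\top dm_s. \tag{9}
$$

*Proof of Theorem 2.1.* Put $\delta=\theta^{1-2\eta}$ and $\Delta_k=M_{T_{k+1}}-M_{T_k}$. Throughout, $\theta$ is small in terms of $d$ and $\eta$.

**Step (i): The remainder after a regular block.** For $i\ge1$, let
$$
B_{k,i}=\big\{\hat w_k>0,\ w_{k+i}\le\theta^{(1-\eta)i}\hat w_k,\ |\hat w_k^{-1/2}\Delta_{k+i}|>\delta^{i/2}\big\}\in\mathcal G_{k+i+1}.
$$
Stop $\hat w_k^{-1/2}(M_s-M_{T_{k+i}})$ when the trace of its quadratic variation exceeds $d\theta^{(1-\eta)i}$. Chebyshev's inequality gives $P(B_{k,i}|\mathcal G_k)\le d\theta^{\eta i}$. By Lemma 4.1, the indices $k$ for which some $B_{k,i}$ occurs have upper density at most $d\sum_i\theta^{\eta i}<\eta$.

Let $\mathcal K$ be the set of regular indices for which no $B_{k,i}$ occurs. By (R3),
$$
|\hat w_k^{-1/2}(M_T-M_{T_{k+1}})|\le\sum_{i\ge1}\delta^{i/2}\le2\sqrt\delta,\qquad k\in\mathcal K. \tag{10}
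$$
Up to a null set, $E$ is covered by the events
$$
E_m=\{\#(\mathcal K\cap[1,n])\ge(1-2\eta)n-m\text{ for all }n\},\qquad m\in\mathbb N.
$$

**Step (ii): One block.** Fix $j$ and $x$. For $k\ge j\vee1$, define
$$
C_k=\big\{\hat w_k>0,\ \text{(R2) holds},\ |\hat w_k^{-1/2}(x-M_{T_{k+1}})|\le3\sqrt\delta\big\}\in\mathcal G_{k+1}.
$$
On $\{\hat w_k>0\}$ and for $s\in[T_k,T_{k+1}]$, put
$$
N_s=\hat w_k^{-1/2}(M_s-M_{T_k}),\qquad y=\hat w_k^{-1/2}(x-M_{T_k}),\qquad V_s=(1+2\delta)\mathrm{Id}-\langle N\rangle_s.
$$
Stop when the smallest eigenvalue of $V$ reaches $\delta$. By (9), the stopped process $\varphi_{V_s}(y-N_s)$ is a bounded nonnegative martingale with initial value at most one.

On $C_k$ the process is not stopped, since $\theta<\delta$, and $\delta\,\mathrm{Id}\le V_{T_{k+1}}\le3\delta\,\mathrm{Id}$. Its final value there is at least $(6\pi\delta)^{-d/2}e^{-9/2}$. Hence
$$
P(C_k|\mathcal G_k)\le C(d)\,\delta^{d/2}\le p:=\theta^{(1-3\eta)d/2}.
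$$

**Step (iii): Many blocks.** We may assume $\rho\le\sqrt\delta$. Let $n$ be the largest integer with $\rho\le\theta^{(1+\eta)n/2}\sqrt\delta$. If $|M_T-x|\le\rho$, then (R1) and (10) show that $C_k$ occurs for every $k\in\mathcal K\cap[j,n]$. On $E_m$ there are at least $(1-2\eta)n-m-j$ such indices. Successive conditioning and a union bound over subsets of $\{1,\dots,n\}$ give
$$
P(E_m,\ |M_T-x|\le\rho)\le2^np^{(1-2\eta)n-m-j}\le p^{-m}\,\theta^{-jd/2}\,\theta^{(1-6\eta)nd/2}.
$$
Since $\theta^{n/2}\le C\rho^{1/(1+\eta)}$ and $(1-6\eta)/(1+\eta)\ge1-7\eta$, this proves (4). ∎

*Proof of Lemma 2.2.* We rescale the increments of $M$ so that their total quadratic variation is fixed in advance, and remove the resulting error by a change of measure.

**Step (i): Change of measure.** Fix $n\ge2$, a $\mathcal G_n$-measurable matrix $V_{T_n}>0$, and $\mathcal G_k$-measurable matrices $\Gamma_k$, $k\ge n$. Let $\Gamma=\Gamma_k$ on $(T_k,T_{k+1}]$. With all integrals starting at $T_n$, put
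$$
N=\int\Gamma\,dM,\qquad D=\int(\mathrm{Id}-\Gamma)\,dM,\qquad V=V_{T_n}-\langle N\rangle.
$$
Let $\zeta$ be the first time before $T$ at which $V$ is singular, and $\zeta=T$ if there is none. On $[T_n,\zeta)$, define
$$
Y=\int V^{-1}dD,\qquad m=M-VY,\qquad Z=\exp\Big(-\int Y^\top dN-\frac12\int Y^\top d\langle N\rangle Y\Big).
$$
Then $dm=dN+d\langle N\rangle Y$. Let $j\ge n$, and put $f(y)=1\wedge(2-|y-x|/\rho)_+$ and $F(V,m)=\int f(y)\varphi_V(y-m)\,dy$. By (9), $ZF(V,m)$ is a nonnegative local martingale on $[T_j,\zeta)$.

Let $\Omega_n$ be the event that $\zeta=T$, that $V_s\to0$ as $s\to T$, and that $\int^T\operatorname{tr}(V^{-1}d\langle D\rangle)<\infty$. Itô's formula gives
$$
Y^\top VY+\int Y^\top d\langle N\rangle Y=2\int Y^\top dD+\int\operatorname{tr}(V^{-1}d\langle D\rangle).
$$
On $\Omega_n$, the continuous local martingale $\int Y^\top dD$ is therefore bounded below, so it converges. Both terms on the left are then bounded. It follows that $Z$ has a limit $Z_T\in(0,\infty)$ and that $|VY|^2\le|V|\,Y^\top VY\to0$. In particular, $F(V_s,m_s)\to f(M_T)$ on $\Omega_n$.

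Since $F(V,m)\le C\rho^d(\det V)^{-1/2}$, the conditional Fatou lemma yields
$$
\mathbb E\Big[\frac{Z_T}{Z_{T_j}}(\det V_{T_j})^{1/2};\ \Omega_n,\ |M_T-x|\le\rho\Big]\le C\rho^d,\qquad j\ge n. \tag{11}
$$

**Step (ii): Choice of $\Gamma$.** Let $\theta_k=\operatorname{tr}w_{k-1}/\operatorname{tr}w_{k-2}$ if this ratio lies in $(0,1)$, and $\theta_k=\frac12$ otherwise. We forecast $w_k$ and $\sum_{l>k}w_l$ by
$$
\tilde w_k=\theta_kw_{k-1},\qquad U_k=\frac{\theta_k}{1-\theta_k}\tilde w_k.
$$
Choose
$$
V_{T_n}=\tilde w_n+U_n,\qquad\Gamma_k=(V_{T_k}-U_k)^{1/2}\,\tilde w_k^{-1/2}.
$$
If a matrix in one of these two formulas is not positive definite, use the value $\mathrm{Id}$ for that formula instead. Put $R_k=V_{T_k}-U_k-\tilde w_k$. Whenever the formula for $\Gamma_k$ applies,
$$
R_{k+1}=(U_k-U_{k+1}-\tilde w_{k+1})+\Gamma_k(\tilde w_k-w_k)\Gamma_k^\top. \tag{12}
$$

Fix an outcome in $E$, and put $e_k=|u_k-u_{k-1}|+|u_{k-1}-u_{k-2}|$. For large $k$, both $\theta_k$ and $\theta_{k+1}$ equal $\Theta+O(e_k)$. Consequently $\tilde w_k-w_k=O(\Theta^ke_k)$, and both $U_k$ and $U_{k+1}+\tilde w_{k+1}$ equal $\Theta^{k+1}(u_k+O(e_k))/(1-\Theta)$. The implied constants do not depend on $n$.

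If $|\Gamma_k|\le2$, then (12) gives $R_{k+1}=O(\Theta^ke_k)$. The matrix square root is Lipschitz near $u_\infty=\lim u_k$, so $|\Gamma_{k+1}-\mathrm{Id}|\le Ce_k$. For large $n$, induction starting from $\Gamma_n=\mathrm{Id}$ shows that these bounds and the formula for $\Gamma_k$ hold for all $k\ge n$. Hence $\Theta^{-k}V_{T_k}\to u_\infty/(1-\Theta)$, and
$$
\int^T\operatorname{tr}(V^{-1}d\langle D\rangle)\le\sum_{k\ge n}|V_{T_{k+1}}^{-1}|\,|\Gamma_k-\mathrm{Id}|^2\operatorname{tr}w_k\le C\sum_{k\ge n}e_k^2<\infty.
$$
Thus $E$ is covered, up to a null set, by the events
$$
\Omega_n\cap\Big\{\Theta\ge\frac1l,\ \ \inf_{j\ge n}\frac{Z_T}{Z_{T_j}}\,\Theta^{-jd/2}(\det V_{T_j})^{1/2}\ge\frac1l\Big\},\qquad n,l\ge2.
$$
For these, (11) gives (5) when $j\ge n$. The case $j<n$ follows from the case $j=n$, since $\Theta\ge1/l$. ∎

### Proofs of Section 3

**Lemma 4.2.** *Under Condition (A), $X$ has a continuous version. Almost surely, for every interval $I$ and every $\gamma<\underline H_I$, it is $\gamma$-Hölder continuous on compact subsets of the interior of $I$.*

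*Proof.* Fix $h\in[\underline H,\overline H]$, and set $g_s(t)=0$ for $s\ge t$. For $t<t'$, use the bound on $\partial_tg$ where $t-s>t'-t$, and the bound on $g$ elsewhere. This gives
$$
\int_0^1|g_s(t')-g_s(t)|^2\,\mathbf 1_{\{H_s\ge h\}}\,ds\le C|t'-t|^{2h}.
$$
By the Burkholder–Davis–Gundy inequality and Kolmogorov's criterion, for any fixed $t_1$ the process $\int_{t_1}^tg_s(t)\mathbf 1_{\{H_s\ge h\}}dW_s$ has Hölder norms of every order below $h$, with all moments finite. The choice $t_1=0$, $h=\underline H$ gives continuity of $X$.

Likewise, $\int_0^{t_1}g_s(t)\,dW_s$ is locally Hölder on $(t_1,1]$ of every order below one. On the event that $H\ge h$ almost everywhere on $[t_1,t_2]$, the two integrals add up to $X-X^0$ on that interval. Now let $h,t_1,t_2$ run through countable dense sets. ∎

For $t\in(0,1]$ and an integer $b\ge2$, we apply Section 2 with
$$
T=t,\qquad T_k=(t-b^{-k})_+,\qquad M_s=X^0_t+\int_0^sg_z(t)\,dW_z.
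$$
Then $M_T=X_t$. We denote the corresponding matrices by $w_k(t)$. For large $k$, their leading part is
$$
w^0_k(t)=\int_{b^{-k-1}}^{b^{-k}}u^{2H_{t-u}-1}a_{t-u}\,du.
$$

The next lemma is the main step towards Theorem 3.1. It holds for each fixed realization of the coefficients.

**Lemma 4.3.** *Let Condition (A) hold and let $\eta\in(0,\frac18)$. For every sufficiently large $b$ there is $\epsilon>0$, depending only on $b,\eta,d,\underline H,\kappa$, with the following property. Let $h\in[\underline H,\overline H]$ and $\theta=b^{-2h}$, and suppose that $H\ge h$ almost everywhere on an interval $J$. Then, for almost every $t\in J$ with $H_t<h+\epsilon$, the $(\theta,\eta)$-regular indices of $(w_k(t))$ have lower density at least $1-\eta$.*

*Proof.* We may assume that $J$ is $b$-adic. Equip $J$ with normalized Lebesgue measure and the $b$-adic filtration $(\mathcal D_k)$. Let $I_k(t)$ be the $b$-adic interval of length $b^{-k}$ containing $t$. We choose the parameters in the order $b$, $N\ge3$, $\gamma$, $\epsilon$, uniformly in $h$, and we require $\epsilon<\min(\kappa/2,\eta\underline H)$.

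For a $b$-adic interval $I\subset J$, define the positive definite matrices
$$
A(I)=\frac1{|I|}\int_I|I|^{2(H_s-h)}a_s\,ds,\qquad A_k(t)=A(I_k(t)).
$$
Since $H\ge h$, the sequence $(A_k)$ is a matrix supermartingale. Almost every $t$ with $H_t<h+\epsilon$ is a density point of $\{H<h+\epsilon,\ a\ge c\,\mathrm{Id}\}$ for some $c>0$. For such $t$,
$$
A_k(t)\ge c(t)\,b^{-2\epsilon k}\,\mathrm{Id}. \tag{13}
$$

**Step (i): Most scales are flat.** Call $I$ *flat* if $A(I')\ge(1-\gamma)A(I)$ for all $b$-adic $I'\subset I$ of length $b^{-N}|I|$. Put
$$
R_k=A_k^{-1/2}A_{k+N}A_k^{-1/2},\qquad\Lambda_k=\operatorname{tr}R_k-d-\log\det R_k\ge0.
$$
We have $R_k\le b^N\mathrm{Id}$ and $\mathbb E[\operatorname{tr}R_k|\mathcal D_k]\le d$. Apply Lemma 4.1 to the traces. The logarithms of the determinants telescope, so (13) gives
$$
\limsup_{n\to\infty}\frac1n\sum_{k\le n}\Lambda_k(t)\le2dN\epsilon\log b.
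$$

If $I_k(t)$ is not flat, then $R_k$ has an eigenvalue below $1-\gamma$ with $\mathcal D_k$-conditional probability at least $b^{-N}$. In that case $\Lambda_k\ge\gamma^2/2$. By Lemma 4.1 applied to $\mathbf 1_{\{\Lambda_k\ge\gamma^2/2\}}$, the indices for which $I_k(t)$ is not flat have upper density at most
$$
4dNb^N\gamma^{-2}\epsilon\log b.
$$
This is at most $\eta/3$ for small $\epsilon$. Moreover, for almost every $t$, the indices for which $t$ lies in the leftmost of the $b$ children of $I_k(t)$ have density $1/b\le\eta/3$.

**Step (ii): Conditions (R1) and (R2).** Suppose that $I=I_{k-2}(t)$ is flat and that $t$ is not in its leftmost child. Then $[t-b^{-k+1},t]\subset I$.

Consider the averages of $|I|^{2(H_s-h)}a_s$ over the $b^N$ subintervals $I'$. Each is at least $A(I')\ge(1-\gamma)A(I)$, and their mean is $A(I)$. Each is therefore at most $(1+\gamma b^N)A(I)$.

For $l\in\{k-1,k\}$, write
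$$
w^0_l(t)=\int_I\psi_l(s)\,(t-s)^{2(H_s-h)}a_s\,ds,\qquad\psi_l(s)=(t-s)^{2h-1}\mathbf 1_{\{b^{-l-1}<t-s<b^{-l}\}}.
$$
On the support of $\psi_l$ we have $|I'|\le t-s\le|I|$. Hence $w_l^0(t)$ lies between $(1-\gamma)A(I)$ times the lower Darboux sum of $\psi_l$ for the partition $\{I'\}$, and $(1+\gamma b^N)A(I)$ times the upper sum. These sums differ by at most $C(b)b^{-N}\theta^l$. Also $\int\psi_l=c_h\theta^l$, where $c_h=(1-\theta)/(2h)\ge\frac14$. Taking $N$ large and then $\gamma$ small, we find that $w^0_l(t)$ lies between $(1\pm\theta/5)c_h\theta^lA(I)$.

By Condition (A), $|w_l-w_l^0|\le C\theta^lb^{-l\kappa}$. Since $2\epsilon<\kappa$, (13) gives
$$
-o(1)\,\theta^lA(I)\le w_l(t)-w^0_l(t)\le o(1)\,\theta^lA(I) \tag{14}
$$
as $k\to\infty$, uniformly in $l\ge k-1$. For large $k$, both $w_k$ and $\hat w_k$ thus lie between $(1\pm\theta/4)c_h\theta^kA(I)$. This implies (R2) and
$$
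\hat w_k\ge\tfrac15\theta^kA(I). \tag{15}
$$
Condition (R1) follows for large $k$ from (13), (15) and $\epsilon<\eta\underline H$.

**Step (iii): Condition (R3).** Let $i\ge1$ and $l=k+i$. For a $b$-adic interval $I\subset J$ of length $b^{-k+2}$, put
$$
f(s)=\mathbf 1_I(s)\,|I|^{2(H_s-h)}\operatorname{tr}\big(A(I)^{-1}a_s\big),\qquad\text{so that }\int f=d|I|.
$$
Call $t'\in I$ *exceptional* if it is not in the leftmost child of $I$ and
$$
\operatorname{tr}\big(A(I)^{-1}w^0_l(t')\big)>\theta^{l-\eta i/2}.
$$
Let $B_{k,i}\in\mathcal D_{l+2}$ be the union of all $b$-adic intervals of length $b^{-l-2}$ that contain an exceptional point.

If $|t-t'|\le b^{-l-2}$ and $t'-s\ge b^{-l-1}$, then $(t-s)/(t'-s)\in[\frac12,2]$. Every $t\in B_{k,i}\cap I$ therefore satisfies
$$
2\int_0^{2b^{-l}}u^{2h-1}f(t-u)\,du>\theta^{l-\eta i/2}.
$$
Integration over $t$ gives $|B_{k,i}\cap I|\le(4d/\underline H)\,\theta^{\eta i/2}|I|$. By Lemma 4.1 with the filtration $(\mathcal D_{k-2})$, the indices $k$ with $t\in\bigcup_iB_{k,i}$ have upper density at most $\eta/3$ for almost every $t$, provided $b$ is large.

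Let $k$ be large, as in Step (ii), and such that $t\notin\bigcup_iB_{k,i}$. By (14) and (15),
$$
w_{k+i}\le2\theta^{k+i-\eta i/2}A(I)\le10\,\theta^{(1-\eta/2)i}\hat w_k.
$$
This implies (R3) once $10\theta^{\eta/2}\le1$. We have excluded three sets of indices, each of upper density at most $\eta/3$. ∎

*Proof of Theorem 3.1.* The range and graph of a $\gamma$-Hölder curve have upper box dimension at most $\min(d,1/\gamma)$ and $\min(1/\gamma,1+d(1-\gamma))$, respectively [13, Ch. 10]. Lemma 4.2 and countable stability give the upper bounds, also for packing dimension.

For the lower bounds, assume without loss of generality that $\underline H$ is rational. For each rational $\eta\in(0,\frac18)$, choose $b$ and $\epsilon$ by Lemma 4.3, with $b^{-2\underline H}\le\theta_0$. Fix a rational $h\in[\underline H,\overline H]$. Let $E(t)$ be the event of Theorem 2.1 for $(w_k(t))$ and $\theta=b^{-2h}$. Its indicator is jointly measurable in $t$ and the outcome.

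For $s<t$, let $j$ be minimal with $b^{-j}\le t-s$. Then $X_s$ is $\mathcal G_j$-measurable. On each event $E'$ covering $E(t)$, (4) gives
$$
P(E',\ |X_t-X_s|\le\rho)\le C\big(\rho^{1-7\eta}(t-s)^{-h}\big)^d,
$$
with $C$ independent of $s$ and $\rho$. For $0<\gamma<(1-7\eta)d$, it follows that
$$
\mathbb E\big[|X_t-X_s|^{-\gamma};E'\big]\le C(t-s)^{-\gamma h/(1-7\eta)}.
$$
If also $\beta\ge0$ and $\beta+\gamma h/(1-7\eta)<1$, then almost surely on $E(t)$,
$$
U(t):=\int_0^t|X_t-X_s|^{-\gamma}(t-s)^{-\beta}\,ds<\infty. \tag{16}
$$
By Fubini's theorem, there is one event of probability one on which (16) holds for all admissible rational $\eta,h,\gamma,\beta$ and almost every $t$ for which $E(t)$ occurs. Fix an outcome in this event.

Given $I$, take rational $\gamma\in(0,d)$ and $\beta\ge0$ with $\beta+\gamma\underline H_I<1$. Choose $\eta$ small, and then a rational $h\ge\underline H$ with $h\le\underline H_I<h+\epsilon$. The set $\{t\in I:H_t<h+\epsilon\}$ has positive measure. By Lemma 4.3 and (16), it has a subset $F'$ of positive measure on which $U$ is bounded. Hence
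$$
\int_{F'}\int_{F'}|X_t-X_s|^{-\gamma}|t-s|^{-\beta}\,ds\,dt<\infty.
$$
By Frostman's energy criterion, the range over $F'$ has dimension at least $\gamma$, and the graph has dimension at least $\gamma+\beta$. Let $\gamma\uparrow\min(d,1/\underline H_I)$ and $\beta\uparrow1-\gamma\underline H_I$ to obtain the formulas.

Finally, let $H$ be continuous and $|F|>0$. There is an interval $J$ on which $H$ oscillates by less than $\epsilon/4$ and for which $F\cap J\cap\{H<\underline H_F+\epsilon/4\}$ has positive measure. Choose a rational $h\ge\underline H$ with $\underline H_F-\epsilon/2<h\le\min(\underline H_F,\underline H_J)$. The same argument then applies with $F'\subset F\cap J$. ∎

**Lemma 4.4.** *Let $b=2$, and fix a realization satisfying Condition (A) and (3). For almost every $t$, the matrices $u_k(t)=4^{kH_t}w_k(t)$ have a positive definite limit, and $\sum_k|u_{k+1}(t)-u_k(t)|^2<\infty$.*

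*Proof.* Extend $H$ by constants and $a$ by zero outside $[0,1]$. Put $\omega_k=\omega(2^{-k})$. By monotonicity, (3) implies
$$
\sum_{N\in\{1,2,4,\dots\}}(N\omega_N)^2<\infty. \tag{17}
$$
In particular, $k\omega_k\to0$. Writing $s=t-2^{-k}v$, we obtain from Condition (A), for large $k$,
$$
u_k(t)=\int_{1/2}^1v^{2H_t-1}\,4^{-k(H_s-H_t)}a_s\,dv+O(\omega_k+2^{-k\kappa}).
$$
At Lebesgue points of $a$, this tends to a positive multiple of $a_t$. Moreover,
$$
u_{k+1}(t)-u_k(t)=\int_{1/4}^1\psi_t(v)\,4^{-k(H_s-H_t)}a_s\,dv+O(\omega_k+2^{-k\kappa}), \tag{18}
$$
where
$$
\psi_t(v)=2(2v)^{2H_t-1}\mathbf 1_{[1/4,1/2)}(v)-v^{2H_t-1}\mathbf 1_{[1/2,1)}(v).
$$
The error terms are square summable, so it remains to treat the integral.

We have $\int\psi_t=0$ and $|d\psi_t|\le C\pi$, where $\pi$ is Lebesgue measure on $[\frac14,1]$ plus unit masses at $\frac14,\frac12,1$. Define
$$
m_rf(t)=\frac1r\int_{t-r}^tf,\qquad S_kf(t)=\int\big|m_{2^{-k}v}f(t)-m_{2^{-k}}f(t)\big|\,\pi(dv).
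$$
Integration by parts gives $\big|\int\psi_t(v)f(t-2^{-k}v)\,dv\big|\le CS_kf(t)$. For $v\in[\frac14,1]$, the Fourier multiplier of $m_{rv}-m_r$ is bounded by $C\min(|r\xi|,|r\xi|^{-1})$. By Plancherel's theorem,
$$
\sum_k\|S_kf\|_2^2\le C\|f\|_2^2. \tag{19}
$$

Let $N$ be a power of two and $N\le k<2N$. Let $J$ be the dyadic interval of length $2^{-N}$ containing $t$, with left endpoint $t_J$. Put
$$
y_J(s)=N(H_s-H_{t_J})\,\mathbf 1_{\{|s-t_J|\le2^{-N}\}},\qquad\text{so that }|y_J|\le N\omega_N.
$$
In (18), take out the bounded factor $4^{k(H_t-H_{t_J})}$ and expand $4^{-(k/N)y_J(s)}$ as a power series. The integral is then bounded by
$$
CS_ka(t)+C\sum_{p\ge1}\frac{3^p}{p!}\,S_k(y_J^pa)(t).
$$
By (19), the first term is square summable in $k$ for almost every $t$. By (19) and Minkowski's inequality, the second has norm at most $CN\omega_N|J|^{1/2}$ in $L^2(J\times\{N,\dots,2N-1\})$. The squares of these norms are summable over $J$ and $N$ by (17). ∎

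*Proof of Theorem 3.2.* Let $I_j(t)$ be the dyadic interval of length $2^{-j}$ containing $t$, and $Q_n(x)$ the dyadic cube of side $2^{-n}$ containing $x$. Write $\mu_I$ for the occupation measure of $X$ over $I$, and $\mu=\mu_{[0,1]}$. Fix rational $h\in(0,1/d)$ and $\beta\in(0,1-dh)$.

**Step (i): Earlier visits.** By Lemma 4.4 and Fubini's theorem, for almost every $t$ the event of Lemma 2.2, with $\Theta=4^{-H_t}$, has probability one. Choose $j$ minimal with $2^{-j}\le t-s$. On each covering event $E'$, (5) gives
$$
P(E',\ H_t\le h,\ |X_t-X_s|\le\rho)\le C\rho^d(t-s)^{-dh},\qquad s<t.
$$
Hence the variables
$$
U_n(t)=2^{nd}\int_0^t\mathbf 1_{\{X_s\in Q_n(X_t)\}}(t-s)^{-\beta}\,ds
$$
have bounded expectations on $E'\cap\{H_t\le h\}$. Let $\Pi$ be the restriction of $dt\otimes P$ to $\{H_t\le h\}$. By dominated convergence in $t$, $\sup_n\Pi(U_n>z)\to0$ as $z\to\infty$. That is, $(U_n)$ is bounded in $\Pi$-measure.

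**Step (ii): All visits.** For every Borel set $A\subset[0,1]$ and $c>0$,
$$
\big|\{t\in A:|A\cap[0,t]|\le c|A|\}\big|\le c|A|.
$$
Fix $n$. Apply this, with $c(j+1)^{-2}$ in place of $c$, to all sets $I\cap X^{-1}(Q)$, where $I$ and $Q$ are dyadic of generations $j$ and $n$. Outside a set of times of measure at most $2c$, we get
$$
U^*_n(t):=\sup_{j\ge0}\frac{2^{j\beta}}{(j+1)^2}\,2^{nd}\mu_{I_j(t)}\big(Q_n(X_t)\big)\le\frac{U_n(t)}c.
$$
So $(U_n^*)$ is also bounded in $\Pi$-measure. By Fatou's lemma, almost surely,
$$
\liminf_nU_n^*(t)<\infty\qquad\text{for almost every $t$ with }H_t\le h. \tag{20}
$$
Fix a path for which this holds for all admissible rational $h,\beta$.

The term $j=0$ shows that, for almost every $t\in S$, the point $X_t$ lies in
$$
G=\{x:\liminf_n2^{nd}\mu(Q_n(x))<\infty\}.
$$
By the differentiation theorem for measures, $\mu|_G$ is absolutely continuous. It dominates the occupation measure of $S$, which proves the first claim.

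**Step (iii): Level sets.** Disintegrate Lebesgue measure on $[0,1]$ as $\int\nu_x\,\mu(dx)$, with $\nu_x$ carried by $X^{-1}(x)$. For $\mu$-almost every $x$, we have $\liminf_n2^{nd}\mu(Q_n(x))>0$. By martingale convergence, also
$$
\nu_x(I)=\lim_n\frac{\mu_I(Q_n(x))}{\mu(Q_n(x))}\qquad\text{for all dyadic }I.
$$
Thus (20) shows that, for $\mu$-almost every $x$ and $\nu_x$-almost every $s$ with $H_s\le h$,
$$
\nu_x(I_j(s))\le C(s)\,(j+1)^22^{-j\beta}\qquad\text{for all }j.
$$
Almost every $t$ belongs to the support of $\nu_{X_t}$. If $H_t<h$, the mass distribution principle shows that the level set through $X_t$ has dimension at least $\beta$ in every neighborhood of $t$. This gives the lower bound in (7).

For the upper bound, let $X$ be $\gamma$-Hölder on an interval $J$, with $d\gamma<1$. Divide $J$ into $2^j$ equal parts. The number of parts whose image contains $x$ has Lebesgue integral at most $C2^{j(1-d\gamma)}$. By the Borel–Cantelli lemma, $\dim_H(J\cap X^{-1}(x))\le1-d\gamma$ for Lebesgue-almost every $x$. By absolute continuity, this applies to $x=X_t$ for almost every $t\in S$. Taking rational $J$ and $\gamma$ and using Lemma 4.2 completes the proof. ∎

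Corollary 3.4 is the case $\omega=0$ of Theorems 3.1 and 3.2.

*Proof of Theorem 3.3.* Choose $\underline H<h_0<\overline H$ in $(0,1)$, as close to $h_0$ as desired, with
$$
\underline H>\tfrac34h_0,\qquad\underline H+1/\overline H>2. \tag{21}
$$
Let $K\ge4/\underline H$ be an integer, to be fixed in Step (v) in terms of $\underline H,\overline H$ only. Put $\lambda_k=2^{K^k}$ and $n_k=\log\lambda_k$.

**Step (i): Construction.** Let $b_k=\omega_0(\lambda_k^{-2/h_0})$. By monotonicity, the assumption on $\omega_0$ gives $\sum_k(n_kb_k)^2=\infty$. Since
$$
n_kb_k=\sum_{i\ge0}K^{-i}\,n_{k+i}(b_{k+i}-b_{k+i+1}),
$$
Minkowski's inequality gives $\sum_kn_k^2(b_k-b_{k+1})^2=\infty$. We may therefore choose
$$
0\le\varepsilon_k\le\tfrac12n_k(b_k-b_{k+1}),\qquad\varepsilon_k\to0,\qquad\sum_k\varepsilon_k^2=\infty,
$$
with $\sum_k\varepsilon_k/n_k\le\min(h_0-\underline H,\overline H-h_0)$. Define
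$$
\Phi(x)=h_0+\sum_{k\ge1}\frac{\varepsilon_k}{n_k}\cos(\lambda_kx).
$$

To solve (8), replace $\Phi(X_s)$ by $\Phi(X_{\lfloor ms\rfloor/m})$. This defines processes $X^m$ recursively. The moment bounds in the proof of Lemma 4.2 are uniform in $m$, so the pairs $(X^m,W)$ are tight. By Skorokhod's representation, copies converge uniformly along a subsequence to a pair $(X,W)$, and $W$ is a Brownian motion in the filtration of this pair. On $[0,t-\delta]$, the integrands are bounded and converge uniformly, so the stochastic integrals converge in probability. The integrals over $[t-\delta,t]$ are $O(\delta^{\underline H})$ in $L^2$, uniformly in $m$. Hence the limit solves (8).

From now on, $X$ is any weak solution and $H_s=\Phi(X_s)$.

**Step (ii): The modulus of $H$.** By (21) and the proof of Lemma 4.2, almost surely $X$ oscillates by at most $r^{3h_0/4}$ on intervals of sufficiently small length $r$. If $\lambda_k\le r^{-h_0/2}<\lambda_{k+1}$, then
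$$
\omega(r)\le r^{h_0/4}+2\sum_{l>k}\frac{\varepsilon_l}{n_l}.
$$
The last term is at most $b_{k+1}\le\omega_0(r)$. It is also $o(1/n_{k+1})=o(1/\log(1/r))$. This proves the claims on $\omega$.

**Step (iii): The response at one frequency.** Fix $t\in(0,1]$. Put $t_k=t-1/\lambda_k$ and $\bar\varepsilon_k=\sum_{i\ge1}K^{-i}\varepsilon_{k+i}$. We claim that, for large $k$,
$$
\mathbb E[\cos(\lambda_kX_t)\,|\,\mathcal F_{t_k}]\ge c_0\varepsilon_k-\frac3{\underline H}\bar\varepsilon_k-\xi_k, \tag{22}
$$
where $c_0>0$ depends only on $\underline H,\overline H$, and $\xi_k\ge0$ satisfies $\mathbb E\xi_k\le o(1)\,\varepsilon_k+C\lambda_k^{-\underline H/8}$.

Write $\lambda=\lambda_k$ and $n=n_k$. Introduce the $\mathcal F_{t_k}$-measurable quantities
$$
h=h_0+\sum_{l<k}\frac{\varepsilon_l}{n_l}\cos(\lambda_lX_{t_k}),\qquad r=\lambda^{-1/h},\qquad R=\frac1{\lambda r}.
$$
Let $q(v)=\frac12v^{2h-1}e^{-v^{2h}/(4h)}$, a probability density on $(0,\infty)$, and let $M_s=\int_0^s(t-z)^{H_z-1/2}dW_z$. Apply Itô's formula to $\cos(\lambda M_s)\exp(-\lambda^2(t-s)^{2h}/(4h))$ and substitute $s=t-rv$. This gives
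$$
\mathbb E[\cos(\lambda X_t)|\mathcal F_{t_k}]=\cos(\lambda M_{t_k})\,e^{-R^{2h}/(4h)}+\mathbb E\Big[\int_0^R\cos(\lambda M_s)\big(1-(rv)^{2(H_s-h)}\big)q(v)\,dv\,\Big|\,\mathcal F_{t_k}\Big]. \tag{23}
$$
The first term is $O(1/\lambda)$, and the inner integral is always $O(\lambda^2)$.

Let $G$ be the event that $|X_s-X_{t_k}|\le\lambda^{-\underline H/2}$ for all $s\in[t_k,t]$. The Hölder norm of $X$ of order $3\underline H/4$ has all moments, so $P(G^c)=O(\lambda^{-3})$. On $G$, since $\lambda_{k-1}\le\lambda^{\underline H/4}$, the variable $y_s=n(H_s-h)$ satisfies
$$
|y_s-\varepsilon_k\cos(\lambda X_s)|\le\eta_k:=\bar\varepsilon_k+n\lambda^{-\underline H/4},\qquad s\in[t_k,t]. \tag{24}
$$
We have $(rv)^{2(H_s-h)}=\exp(-2y_s/h+2y_s\log v/n)$. By Taylor's formula, on $G$,
$$
\int_0^R\Big|1-(rv)^{2(H_s-h)}-\frac{2y_s}h\Big|\,q(v)\,dv\le C(\varepsilon_k+\eta_k)\Big(\frac1n+\varepsilon_k+\eta_k\Big).
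$$
Up to the errors allowed in (22), the right side of (23) is therefore at least
$$
\frac{\varepsilon_k}h\int_0^R\mathbb E\big[\cos\lambda(M_s-X_s)+\cos\lambda(M_s+X_s)\,\big|\,\mathcal F_{t_k}\big]\,q(v)\,dv. \tag{25}
$$

**Step (iv): The response is positive.** Fix $v>0$, put $s=t-rv$, and let $k\to\infty$. Then
$$
\lambda(M_s\mp X_s)=\lambda\int_0^s\big[(t-z)^{H_z-\frac12}\mp(s-z)^{H_z-\frac12}\big]\,dW_z.
$$
For $z=t-rx$ with $v<x<R$, the integrand, including the factor $\lambda$, equals
$$
r^{-1/2}e^{-y_z/h}\big[x^{H_z-\frac12}\mp(x-v)^{H_z-\frac12}\big]. \tag{26}
$$
By (24), both $y_z$ and $H_z-h$ tend to zero uniformly on $G$.

Consider the minus sign. The contribution of $[0,t_k]$ is $\lambda(\phi(t)-\phi(s))$, where $\phi(u)=\int_0^{t_k}(u-z)^{H_z-1/2}dW_z$. The function $\phi$ is continuously differentiable for $u>t_k$, with $\mathbb E|\phi'(u)|\le C(u-t_k)^{\underline H-1}$. Since $t-s\le v\lambda^{-1/\overline H}$, this contribution has $L^1$ norm at most $Cv\lambda^{2-\underline H-1/\overline H}$. It tends to zero by (21).

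On $[t_k,s]$, replace $H_z$ by $h$. By (26) and dominated convergence in $x$, the quadratic variation of the error tends to zero uniformly on $G$. The error thus tends to zero in probability. Given $\mathcal F_{t_k}$, the resulting integral is centered Gaussian with variance at most $C_1v^{2h}$, where $C_1=C_1(\underline H,\overline H)$. Hence
$$
\mathbb E[\cos\lambda(M_s-X_s)|\mathcal F_{t_k}]\ge e^{-C_1v^{2h}/2}-o_{L^1}(1).
$$

For the plus sign, fix $x_0>v$ and condition at the stopping time $t-rx_0$, which exceeds $t_k$ for large $k$. The same replacement shows that the contribution of $[t-rx_0,s]$ is, up to $o_P(1)$, conditionally Gaussian with variance at least $\int_v^{x_0}x^{2h-1}dx$. This tends to infinity with $x_0$, uniformly in $h$. Therefore $\mathbb E[\cos\lambda(M_s+X_s)|\mathcal F_{t_k}]\to0$ in $L^1$.

The densities $q$ have a common integrable majorant. Dominated convergence in (25) proves (22), with
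$$
c_0=\min_{h\in[\underline H,\overline H]}\ \frac1h\int_0^\infty e^{-C_1v^{2h}/2}\,q(v)\,dv>0.
$$

**Step (v): Singularity.** Put
$$
\Sigma_m=\sum_{k\le m}\varepsilon_k^2,\qquad f_m(x)=\frac1{\Sigma_m}\sum_{k\le m}\varepsilon_k\cos(\lambda_kx).
$$
Finitely many initial indices may be ignored, because $\Sigma_m\to\infty$. The variable $\zeta_k=\cos(\lambda_kX_{t_{k+1}})$ is $\mathcal F_{t_{k+1}}$-measurable, and
$$
\mathbb E|\zeta_k-\cos(\lambda_kX_t)|\le C\lambda_k\lambda_{k+1}^{-\underline H}\le C\lambda_k^{-3}.
$$
The martingale $\sum_{k\le m}\varepsilon_k(\zeta_k-\mathbb E[\zeta_k|\mathcal F_{t_k}])$ has variance at most $\Sigma_m$. Furthermore,
$$
\sum_{k\le m}\varepsilon_k\bar\varepsilon_k\le\frac{\Sigma_m}{K-1}+C,\qquad\sum_{k\le m}\varepsilon_k\,\mathbb E\xi_k=o(\Sigma_m).
$$
Fix $K$ so large that $3/(\underline H(K-1))\le c_0/3$. Summing (22) with the weights $\varepsilon_k$ gives
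$$
P\big(f_m(X_t)\ge c_0/2\big)\to1. \tag{27}
$$

On the other hand, $f_m$ is $2\pi$-periodic and $\int_0^{2\pi}f_m^2\,dx=\pi/\Sigma_m$. Choose $m_j$ with $\Sigma_{m_j}\ge j^2$. Then
$$
\mathcal N=\{x\in\mathbb R:f_{m_j}(x)\not\to0\}
$$
is a Lebesgue null set, which depends neither on $t$ nor on the solution. By (27), $P(X_t\in\mathcal N)=1$. ∎
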